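\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Complexity of Latency Minimization in Non-orthogonal Multiple Access and Shared Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how well the weighted sum of the completion times of $K$ users can be minimized in non-orthogonal multiple access (NOMA). For both the Gaussian uplink and the Gaussian downlink, a schedule within a factor $1+\eps$ of the optimum is computed in time $F(\eps)$ times a fixed polynomial of the input length, for arbitrary channel gains, task sizes, weights and release times. Both problems are also shown to be NP-hard and, unless $\mathrm{P}=\mathrm{NP}$, to have no fully polynomial scheme, even with only two distinct channel gains. The approximation scheme extends to computing tasks which share a server and have different concave speedup functions. For such tasks, minimizing the unweighted mean completion time is proved to be strongly NP-hard, even if every task has unit size and a linear speedup up to its own limit.
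\end{abstract}

\section{Introduction}
Non-orthogonal multiple access (NOMA) places several users on one resource block and separates them by successive interference cancellation (SIC). With single antennas, it attains the capacity regions of the Gaussian uplink and downlink \cite{Cover}. On the one hand, throughput on these channels is well understood, since any weighted sum rate is maximized by a greedy rule \cite{TseHanly,Tse97}. On the other hand, a user with a finite task cares about the time at which that task is delivered. A user who finishes releases capacity to the others, so the rates and the order of completion have to be chosen together, and the problem is no longer convex.

Exact solutions are known in special cases. In \cite{RTT}, the sum of the completion times was minimized for an uplink in which all users have the same signal-to-noise ratio (SNR). In \cite{LiuErkip}, the completion time regions of the two-user Gaussian uplink and downlink were found, and the weighted problem was studied for two users. For $K$ users with unequal SNRs, we are aware of neither an approximation scheme nor a hardness result. The hardness result in \cite{Salaun} concerns a different problem, in which subcarriers are assigned with a limit on the number of users per subcarrier.

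The same question arises when parallelizable tasks share a server. Optimal policies were found in \cite{heSRPT,SmartFill} for tasks with a common speedup function and suitably ordered weights. The simplest model with different speedup functions is that of work-preserving malleable tasks, where task $j$ speeds up linearly until it holds $\delta_j$ processors. In \cite{Beaumont}, a $2$-approximation was given for this model, and in \cite{Sadykov}, a dominant class of schedules was identified. For unit weights, the case in which each task can use either one or all of the processors was solved in \cite{HKT}, and a $(3/2+\eps)$-approximation for general limits was obtained in \cite{DKS}. To our knowledge, it has remained open whether this unweighted problem is NP-hard.

For general rate polytopes, the best known offline factor is $2+\eps$ \cite{LLM}. Proportional fairness was analyzed in \cite{IKM,JLM,JLZ}, but it ignores the task sizes and cannot beat the factor $2$ even on one machine. Approximation schemes are known for identical and uniformly related machines \cite{Afrati,ChekuriKhanna}, where the rate region is symmetric in the users. This paper removes that symmetry. Its contributions are the following:
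\begin{itemize}
\item For the NOMA uplink, an efficient polynomial-time approximation scheme (EPTAS) is developed. It allows release times, and applies to every polymatroid whose rank is a concave function of the total received power. The feasibility of a set of deadlines is expressed by linear packing constraints, each of which involves only users of comparable scale. The Gaussian problem is also proved to be NP-hard, with no fully polynomial-time approximation scheme (FPTAS) unless $\mathrm{P}=\mathrm{NP}$.
\item The same two results are obtained for the NOMA downlink, whose capacity region is not a polymatroid in general. Here the transmit power is cut into layers, and each user is shown to need only a bounded number of adjacent layers.
\item For a shared server, an EPTAS is obtained for arbitrary task-dependent concave speedup functions. For malleable tasks, this replaces the factors $2$ and $3/2+\eps$ by $1+\eps$. The unweighted malleable problem is proved to be strongly NP-hard.
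\end{itemize}

\section{System Model}
Consider $K$ users. User $j$ has a task of size $p_j>0$, a release time $r_j\geq0$ and a weight $w_j>0$. All input numbers are rational and written in binary. For a vector $v$ and a set $S$ of users, write $v(S)=\sum_{j\in S}v_j$. Logarithms are natural unless a base is shown.

The rates available at any instant form a compact, convex and downward closed region $\cR\subset\mathbb{R}_+^K$. A \emph{schedule} is a measurable map $x:[0,\infty)\to\cR$. A vector $T$ of completion times is \emph{achievable} if some schedule satisfies
\begin{align}
\int_{r_j}^{T_j}x_j(t)\,dt\geq p_j,\qquad 1\leq j\leq K.
\end{align}
Its cost is $\Lambda(T)=\sum_jw_jT_j$, and the least cost is denoted by $\OPT$. The minimum exists, because the schedules on a bounded interval form a weakly compact subset of $L^2$. Three families of regions are considered:
\begin{itemize}
\item {\it NOMA uplink:} With received SNRs $a_j>0$,
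\begin{align}\label{up}
\cR=\{x\geq0:\ x(S)\leq\phi(a(S))\text{ for all }S\}.
\end{align}
The Gaussian channel has $\phi(z)=\log(1+z)$. More generally, $\phi$ may be any concave nondecreasing function with $\phi(0)=0$ which is positive elsewhere.
\item {\it NOMA downlink:} Let $a_1\geq\cdots\geq a_K>0$ be the SNRs at full transmit power. Then $\cR$ consists of all $x\geq0$ such that
\begin{align}\label{down}
x_j\leq\log\frac{1+a_jz_j}{1+a_jz_{j-1}},\qquad1\leq j\leq K,
\end{align}
for some cumulative power fractions $0=z_0\leq\cdots\leq z_K\leq1$.
\item {\it Shared resource:} With continuous, concave and nondecreasing speedup functions $\psi_j$ satisfying $\psi_j(0)=0<\psi_j(1)$,
\begin{align}\label{shared}
\cR=\Big\{x\geq0:\ x_j\leq\psi_j(z_j)\text{ for some }z\geq0\text{ with }\sum_jz_j\leq1\Big\}.
\end{align}
\end{itemize}

{\bf Assumption 1:} {\it The whole instance is known in advance, and any point of $\cR$ can be used at any time.}

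For the two channels, this means that the gains are constant, the power limits hold at every instant, and the codewords are long.

{\bf Assumption 2:} {\it At a positive rational argument, the values of $\phi$ and $\psi_j$, and the two coefficients of a supporting line of $\phi$, can be computed to any given relative accuracy in polynomial time.}

This holds for all the specific functions used below. An EPTAS is an algorithm which returns a schedule of cost at most $(1+\eps)\OPT$ in time $F(\eps)\cdot\mathrm{poly}$, where $\mathrm{poly}$ is a polynomial in the input length whose degree does not depend on $\eps$. It is an FPTAS if $F$ is polynomial in $1/\eps$. Throughout, $\eps\leq1/100$, $1/\eps$ is an integer, and $F$ denotes a computable function which may change from line to line.

\section{Reduction to a Bounded Number of Time Slots}
This section develops two tools which are used for all three families.

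\subsection{The Slotted Problem}
A \emph{slotted instance} has $m$ slots of unit length and a subset $J$ of the users. Each $j\in J$ has a size $p_j$, a weight $w_j$, a first slot $\rho_j$ and a penalty $\pi_j>0$. Deadlines $d_j\in\{\rho_j,\ldots,m\}$ are called \emph{$s$-feasible} for a set of users if there are $x^1,\ldots,x^m\in\cR$ such that
\begin{align}\label{sfeas}
s\sum_{i=\rho_j}^{d_j}x^i_j\geq p_j
\end{align}
for every user in the set. We only consider instances which have $1$-feasible deadlines for all of $J$.

A \emph{good solution} consists of a discarded set $Z\subset J$ and $(1+20\eps)$-feasible deadlines $d$ for $J\setminus Z$, together with the vectors $x^i$, such that
\begin{align}\label{good}
\pi(Z)\leq\eps^2\pi(J),\qquad\sum_{j\in J\setminus Z}w_jd_j\leq\sum_{j\in J}w_j(d_j^*+1)
\end{align}
for all deadlines $d^*$ which are $1$-feasible for $J$.

\begin{lemma}\label{lem:reduce}
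If good solutions can be computed in time $F(\eps,m)\cdot\mathrm{poly}$ for one of the three families, then that family has an EPTAS.
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

{\it Remark 1:} The proof groups the users by their completion times in a known approximate solution. This idea is due to Sitters \cite{Sitters}, who used it for minimum latency problems. Convexity of $\cR$ allows the known solution to run in the background on an $\eps$-share of the channel, where it serves all discarded users. The step can also be iterated, so no constant-factor algorithm is needed to start from.

\subsection{Banded Assignment}
Good solutions are obtained from the following auxiliary problem, with integer parameters $q,D\geq1$. Each user $j\in J$ has at most $q$ \emph{options}. An option $o$ specifies a deadline $d(o)\in\{1,\ldots,m\}$ and puts a nonnegative load on each constraint in a given list. Every user and every constraint has an integer \emph{class}, and there are at most $q$ constraints of each class. The instance is \emph{$D$-banded} if a user can load a constraint only when their classes differ by at most $D$. A choice of one option per user is \emph{valid} if every constraint has total load at most one.

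\begin{lemma}\label{lem:assign}
Suppose that a $D$-banded instance has a valid choice. In time $F(\eps,m,q,D)\cdot\mathrm{poly}$, one can find $Z\subset J$ and options $o_j$ for $j\in J\setminus Z$ such that every total load is at most $1+2\eps$, and \eqref{good} holds with $d_j=d(o_j)$ and $d_j^*=d(o_j^*)$ for every valid choice $o^*$.
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

{\it Remark 2:} Lemma \ref{lem:assign} combines the shifting technique \cite{HochbaumMaass,Baker} with enumeration and vertex rounding, as used for unrelated machines \cite{LST,JansenPorkolab}. What has to be shown for NOMA is that the capacity regions are nearly banded, however widely the SNRs are spread.

\section{Latency Minimization for NOMA Uplink Transmission}

\subsection{An Approximation Scheme}
\begin{theorem}\label{thm:up}
The uplink family \eqref{up} has an EPTAS, for arbitrary sizes, weights, release times and SNRs.
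\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

{\it Remark 3:} In the proof, $\phi$ is replaced by a minimum of lines whose slopes fall geometrically and whose intercepts grow geometrically. The class of a user is the position of $p_j/a_j$ among the slopes. Users of a higher class contribute nothing to a constraint. Users of a much lower class have a negligible total size, since otherwise the instance would be infeasible. Hence groups of distant classes can be scheduled separately and then superposed at almost no loss.

\subsection{Hardness of Exact Minimization}
Divide the users into a weak set $\mathcal{W}$ and a strong set $\mathcal{S}$, and consider first the auxiliary region
\begin{align}
\cR_0=\{x\geq0:\ x(\mathcal{W})\leq1,\ x(\mathcal{W}\cup\mathcal{S})\leq2\}.
\end{align}
The next lemma gives its optimal cost in closed form.

\begin{lemma}\label{lem:two}
Let $r_j=0$ and $w_j=p_j$ for all users. Suppose that there are $n-1$ strong users, each of size $\omega\geq p(\mathcal{W})$. The optimal cost for $\cR_0$ is
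\begin{align}\label{twolevel}
\Gamma+\frac14\min\sum_{i=1}^ng_i^2,\qquad
\Gamma=\frac{p(\mathcal{W}\cup\mathcal{S})^2}{4}+\frac{(n-1)\omega^2}{4}+\frac12\sum_{j\in\mathcal{W}}p_j^2,
\end{align}
where the minimum is over the partitions of $\mathcal{W}$ into $n$ possibly empty groups, and $g_i$ is the total size of group $i$.
\end{lemma}
\begin{proof}
See Appendix D.
\end{proof}

\begin{theorem}\label{thm:uphard}
Minimizing $\Lambda$ on the Gaussian uplink is NP-hard, and there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$. This holds even if $r_j=0$, $w_j=p_j$, and the SNRs take only two values.
\end{theorem}
\begin{proof}
An instance of 3-Partition consists of $3n$ integers in $(B/4,B/2)$ with sum $nB$. It asks whether they can be split into $n$ groups of sum $B$, and is NP-complete with $B$ in unary \cite{GJ}. Create one weak user for each integer, with that size, and $n-1$ strong users of size $\omega=nB$. Put $V=\Gamma+nB^2/4\geq1$. Since $\sum_ig_i^2=nB^2+\sum_i(g_i-B)^2$, the value \eqref{twolevel} equals $V$ for a yes-instance and is at least $V+1/2$ for a no-instance.

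Let $L=\lceil20KV\rceil$, and give the weak and strong users the SNRs $2^L$ and $2^{2L}$, respectively. These numbers have polynomial length. Measure rates in bits, which only rescales all completion times. For a nonempty set $S$, the value $\log_2(1+a(S))$ lies in $[L,L+K]$ if $S\subset\mathcal{W}$, and in $[2L,2L+K]$ otherwise. Therefore,
\begin{align}\label{sandwich}
(L-K)\cR_0\subset\cR\subset(L+K)\cR_0.
\end{align}
Hence $\OPT\leq V/(L-K)$ for a yes-instance, and $\OPT\geq(V+1/2)/(L+K)$ for a no-instance. The ratio of the second bound to the first is at least
\begin{align}
\Big(1+\frac1{2V}\Big)\Big(1-\frac1{10V}\Big)\geq1+\frac1{4V}.
\end{align}
An approximation within $1+1/(5V)$ thus decides 3-Partition. Both claims follow, because $V$ is polynomially bounded.
\end{proof}

\section{Latency Minimization for NOMA Downlink Transmission}

\subsection{An Approximation Scheme}
The downlink is treated by approximating its capacity region from the inside. Given numbers $\hat g_{jl}\geq0$, where $l\geq1$ indexes power layers, define
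\begin{align}\label{Q}
\cQ=\Big\{x\geq0:\ x_j\leq\sum_l\theta_{jl}\hat g_{jl}\text{ for some }\theta\geq0\text{ with }\sum_j\theta_{jl}\leq1\text{ for all }l\Big\}.
\end{align}

\begin{lemma}\label{lem:layers}
There is an integer $D$, depending only on $\eps$, with the following property. For any downlink region \eqref{down}, one can compute in time $F(\eps)\cdot\mathrm{poly}$ classes $k(j)\geq1$ and rationals $\hat g_{jl}$, positive if $|l-k(j)|\leq D$ and zero otherwise, such that
\begin{align}
\cQ\subset\cR\subset\sigma\cQ,\qquad\sigma=\frac{(1+\eps)^3}{1-\eps}.
\end{align}
\end{lemma}
\begin{proof}
See Appendix E.
\end{proof}

\begin{theorem}\label{thm:down}
The downlink family \eqref{down} has an EPTAS, for arbitrary sizes, weights, release times and SNRs.
\end{theorem}
\begin{proof}
Consider a slotted instance, and apply Lemma \ref{lem:layers}. An option of user $j$ consists of a deadline $d$ and amounts $f_{il}$, for the slots $\rho_j\leq i\leq d$ and the layers with $\hat g_{jl}>0$. Each amount is a nonnegative integer multiple of $\eps p_j/(m(2D+1))$, and their sum lies in $[(1-\eps)p_j,p_j]$. The number of options is bounded in terms of $\eps$ and $m$. For each slot $i$ and each layer $l$ available to some user, introduce a constraint of class $l$, on which the option puts the load $f_{il}/(\sigma\hat g_{jl})$. This instance is $D$-banded.

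Let $d^*$ be $1$-feasible. Since $x^i\in\sigma\cQ$, there are shares $\theta^i_{jl}$ as in \eqref{Q} for which the amounts $\sigma\theta^i_{jl}\hat g_{jl}$, over $\rho_j\leq i\leq d_j^*$ and all $l$, sum to at least $p_j$. Reduce them until the sum is $p_j$, and round them down to the permitted multiples. This loses at most $\eps p_j$ and gives a valid choice with deadlines $d^*$.

Now apply Lemma \ref{lem:assign}, and use the resulting loads, divided by $1+2\eps$, as shares. They define vectors $x^i\in\cQ\subset\cR$ which satisfy \eqref{sfeas} with $s=\sigma(1+2\eps)/(1-\eps)\leq1+20\eps$. This is a good solution, and Lemma \ref{lem:reduce} applies.
\end{proof}

\subsection{Hardness of Exact Minimization}
\begin{corollary}\label{cor:downhard}
Theorem \ref{thm:uphard} also holds for the Gaussian downlink.
\end{corollary}
\begin{proof}
Use the instance in the proof for Theorem \ref{thm:uphard}. It is enough to verify \eqref{sandwich}. By \eqref{down}, a vector $x\geq0$ lies in $\cR$ if and only if, for some $z\in[0,1]$,
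\begin{align}
x(\mathcal{S})\leq\log_2(1+2^{2L}z),\qquad x(\mathcal{W})\leq\log_2\frac{1+2^L}{1+2^Lz}.
\end{align}
The sum of the two bounds increases with $z$, so $x(\mathcal{W})\leq L+1$ and $x(\mathcal{W}\cup\mathcal{S})\leq2L+1$. The choices $z=1$ and $z=2^{-L}$ show that $(x(\mathcal{W}),x(\mathcal{S}))$ can equal $(0,2L)$ and $(L-1,L)$. By convexity and downward closure, $(L-1)\cR_0\subset\cR\subset(L+1)\cR_0$.
\end{proof}

\section{Latency Minimization for a Shared Computing Resource}

\subsection{An Approximation Scheme}
\begin{theorem}\label{thm:shared}
The family \eqref{shared} has an EPTAS, for arbitrary sizes, weights, release times and speedup functions.
\end{theorem}
\begin{proof}
Consider a slotted instance. On the grid $\{0,\eps/K,2\eps/K,\ldots,1\}$, compute rationals $\hat\psi_j(z)\in[\psi_j(z)/(1+\eps),\psi_j(z)]$. Let $z_j(f)$ be the least grid point with $(1+\eps)\hat\psi_j(z)\geq f$, if there is one.

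An option of user $j$ consists of a deadline $d$ and amounts $f_i$, $\rho_j\leq i\leq d$, for which $z_j(f_i)$ exists. The amounts are nonnegative integer multiples of $\eps p_j/m$, with sum in $[(1-\eps)p_j,p_j]$. There is one constraint per slot, which receives the load $z_j(f_i)/(1+\eps)$. All classes are zero.

Given $1$-feasible deadlines, reduce each user's amounts to a total of $p_j$ and round them down. Then $z_j(f_i)$ exceeds the user's true share in slot $i$ by at most $\eps/K$, so the choice is valid. In the output of Lemma \ref{lem:assign}, the shares $z_j(f_i)$ in each slot sum to at most $c=(1+\eps)(1+2\eps)$. By concavity, the share $z_j(f_i)/c$ supports the rate $f_i/(c(1+\eps))$. Thus \eqref{sfeas} holds with $s=c(1+\eps)/(1-\eps)\leq1+20\eps$, and Lemma \ref{lem:reduce} applies.
\end{proof}

{\it Remark 4:} With $\psi_j(z)=z\log(1+a_j/z)$, Theorem \ref{thm:shared} covers the orthogonal uplink with adaptive bandwidth allocation.

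\subsection{Hardness of the Unweighted Problem}
Work-preserving malleable tasks on $P$ processors correspond to $\psi_j(z)=\min\{\delta_j,Pz\}$, i.e., to the region
\begin{align}\label{malleable}
\cR=\Big\{x\geq0:\ x_j\leq\delta_j\text{ for all }j,\ \sum_jx_j\leq P\Big\}.
\end{align}

\begin{theorem}\label{thm:mallhard}
Minimizing $\sum_jT_j$ over the region \eqref{malleable} is strongly NP-hard, even if $r_j=0$ and $p_j=1$ for all $j$, and $P$ and all $\delta_j$ are integers.
\end{theorem}
\begin{proof}
See Appendix F.
\end{proof}

{\it Remark 5:} With unit sizes and weights, each number of a partition problem has to be represented by many identical tasks, and a schedule might separate them. The reduction prevents this by forcing two kinds of tasks with coprime limits to run side by side. They can end together only at integer times. The schedules for yes-instances use whole processors, so the theorem also holds when fractions of a processor are forbidden.

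\section{A Numerical Example and Discussions}
Consider $\cR_0$ with three weak users of sizes $1$, $1$ and $2$, one strong user of size $4$, and $w_j=p_j$. All ratios $w_j/p_j$ are equal, so they give no guidance on the order. Serving the strong user first yields the completion times $3$, $4$, $6$ and $2$, and the cost $27$. Superposing the strong user on the weak user of size $2$ yields $4$, $5$, $2$ and $3$, and the cost $25$. The second schedule is optimal by Lemma \ref{lem:two}, since $\Gamma=23$ and $g_1=g_2=2$. The gain comes from splitting the weak traffic evenly around the strong user, and finding such a split is what makes the general problem hard.

The results have three limitations. First, $F(\eps)$ is very large, so the schemes determine approximability and are not intended for direct implementation. Second, Theorem \ref{thm:uphard} and Corollary \ref{cor:downhard} use unequal weights. For the Gaussian channels with unit weights, the schemes apply, but the complexity of exact minimization is not decided here. Third, energy budgets which a user may spread freely over time are outside Assumption 1.

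\section{Conclusions}
Minimizing the weighted sum of completion times on the $K$-user Gaussian uplink and downlink has been shown to admit an EPTAS and, unless $\mathrm{P}=\mathrm{NP}$, no FPTAS. The schemes rest on the fact that users of very different scales can be superposed at almost no cost. The same method gives an EPTAS for tasks with different concave speedup functions, and exact minimization for such tasks is strongly NP-hard even with unit sizes and weights.

\appendices
\section{Proof for Lemma \ref{lem:reduce}}
For $0<\theta\leq1$, a schedule $x$ \emph{slowed by $\theta$} is the map $t\mapsto\theta x(\theta t)$. If $x$ achieves $T$, the slowed schedule serves user $j$ within $[r_j/\theta,T_j/\theta]$, and hence achieves $T/\theta$. By convexity, the sum of a schedule slowed by $1-\eps$ and a schedule slowed by $\eps$ is again a schedule.

Suppose that a schedule achieving a vector $\tau$ is known. We construct a schedule whose completion times $T$ satisfy
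\begin{align}\label{step}
\Lambda(T)\leq(1+23\eps)\OPT+6\eps\Lambda(\tau).
\end{align}
Let $T^*$ be optimal. By the preceding paragraph, the vector
\begin{align}
T_j'=\min\Big\{\frac{T_j^*}{1-\eps},\frac{\tau_j}{\eps}\Big\}
\end{align}
is achievable. It is used only in the analysis.

\subsection{Forming the Slotted Instances}
Put $\beta=\eps^{-3}$, $N=\eps^{-2}$, $m=\beta^{N-1}/\eps^2$ and $\pi_j=w_j\tau_j$. The level of user $j$ is $\lfloor\log_\beta\tau_j\rfloor$. Among the residues of the level modulo $N$, choose one of least total penalty and discard its users. Their penalty is at most $\eps^2\Lambda(\tau)$.

The other users form blocks of $N-1$ consecutive levels. In a block $J$, we have $t_0\leq\tau_j<t_0\beta^{N-1}$, where $t_0$ is a power of $\beta$. The values $t_0$ of different blocks differ by a factor of at least $\beta^N$. Let $\Delta=\eps t_0$, and form the slotted instance with sizes $p_j/\Delta$ and first slots $\rho_j=\lfloor r_j/\Delta\rfloor+1$.

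Since $r_j<T_j'\leq\tau_j/\eps<m\Delta$, the deadlines $d_j^*=\lceil T_j'/\Delta\rceil$ lie in $\{\rho_j,\ldots,m\}$. They are $1$-feasible: take $x^i$ to be the average over $[(i-1)\Delta,i\Delta]$ of a schedule achieving $T'$. A good solution $(Z,d)$ can therefore be computed.

\subsection{Assembling the Schedule}
Let $s=1+20\eps$. Use the vector $x^i$ of the good solution during $[si\Delta,s(i+1)\Delta)$. By \eqref{sfeas}, each $j\in J\setminus Z$ is served completely between $s\rho_j\Delta>r_j$ and $s(d_j+1)\Delta$. The block occupies $[s\Delta,s(m+1)\Delta)$. Since $m+1\leq m/\eps=\beta^N$, different blocks occupy disjoint intervals. By \eqref{good} and $\Delta\leq\eps\tau_j$,
\begin{align}
\sum_{j\in J\setminus Z}w_js(d_j+1)\Delta\leq s\sum_{j\in J}w_j(T_j'+3\Delta)\leq s\sum_{j\in J}w_j\Big(\frac{T_j^*}{1-\eps}+3\eps\tau_j\Big).
\end{align}

Slow the assembled schedule by $1-\eps$, and add the known schedule slowed by $\eps$. Every discarded user then finishes by $\tau_j/\eps$. The users discarded at either stage have total penalty at most $2\eps^2\Lambda(\tau)$. Hence
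\begin{align}
\Lambda(T)\leq\frac{s}{(1-\eps)^2}\OPT+\Big(\frac{3s}{1-\eps}+2\Big)\eps\Lambda(\tau),
\end{align}
which implies \eqref{step} for $\eps\leq1/100$.

\subsection{Iteration}
For each user, compute a rational rate $c_j$ which the user can attain alone and which is at least half of its largest rate. The constant schedule $x_j=c_j/K$ achieves $\tau_j=r_j+Kp_j/c_j\leq2KT_j^*$. After $n$ applications of \eqref{step}, the cost is at most
\begin{align}
\Big(\frac{1+23\eps}{1-6\eps}+2K(6\eps)^n\Big)\OPT,
\end{align}
which is at most $(1+32\eps)\OPT$ for $n=\lceil\log_2(2K/\eps)\rceil$.

Each round solves at most $K$ slotted instances, and $m$ depends only on $\eps$. Each new completion time is either $\tau_j/\eps$ or $s(d_j+1)\Delta/(1-\eps)$, and the final schedule is a sum of $n+1$ slowed, piecewise constant schedules. All descriptions thus have length $F(\eps)\cdot\mathrm{poly}$. Replacing $\eps$ by $\eps/32$ proves the lemma.

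\section{Proof for Lemma \ref{lem:assign}}
Let $N=\eps^{-2}$, and let $k(j)$ be the class of user $j$. Call $\lfloor k(j)/(2D)\rfloor$ the stripe of $j$. Let $Z$ consist of the users whose stripe lies in a residue class modulo $N$ of least total penalty, so that $\pi(Z)\leq\eps^2\pi(J)$.

The remaining users form groups of $N-1$ consecutive stripes. Classes in different groups differ by more than $2D$, so no constraint can be loaded by two groups. Each group can load at most $Q=2DNq$ constraints. It suffices to treat one group $G$.

Let $|o|$ be the sum of the loads of option $o$. Call $o$ \emph{light} if $|o|\leq\eps/Q$. Put $\gamma=\eps^2/(mQ^2)$. Call a user \emph{big} if $w_j>\gamma w(G)$, or if all its options have $|o|>\gamma$, and call it \emph{small} otherwise. Any valid choice $o^*$ has $\sum_{j\in G}|o_j^*|\leq Q$. Hence there are at most $(Q+1)/\gamma$ big users, and at most $Q^2/\eps$ of the options $o_j^*$ are not light.

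For each small user whose option $o_j^*$ is not light, substitute an option with $|o|\leq\gamma$, which is light. This raises each load by at most $\gamma Q^2/\eps\leq\eps$. It raises the cost $\sum_{j\in G}w_jd(o_j^*)$ by at most $m\gamma w(G)Q^2/\eps\leq w(G)$.

The algorithm tries all choices for the big users, of which there are at most $q^{(Q+1)/\gamma}$. For each, it solves a linear program which distributes every small user fractionally over its light options, keeps all total loads at most $1+\eps$, and minimizes the total cost. By the substitution above, the best of these programs has value at most $\sum_{j\in G}w_j(d(o_j^*)+1)$.

Take an optimal vertex of that program. Apart from nonnegativity, there is one equation per small user and there are at most $Q$ inequalities. Thus at most $Q$ users have more than one positive variable. Give each small user the option with the earliest deadline in its support. The cost does not increase, and each load increases by at most $Q\cdot\eps/Q=\eps$. Summing over the groups proves the lemma.

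\section{Proof for Theorem \ref{thm:up}}
By Lemma \ref{lem:reduce}, it is enough to find a good solution of a slotted instance.

\subsection{Replacing $\phi$ by Lines}
Let $a_{\min}=\min_{j\in J}a_j$. Every value $a(S)$, $S\subset J$, lies in $X=\{0\}\cup[a_{\min},a(J)]$. Take the line $z\mapsto z\phi(a_{\min})/a_{\min}$, and a supporting line of $\phi$ at each point $z_n=a_{\min}(1+\eps)^n\leq a(J)$, $n\geq0$. These lines have nonnegative coefficients and are at least $\phi$ on $X$. On $[z_n,(1+\eps)z_n]$, the line at $z_n$ is at most $(1+\eps)\phi(z_n)$. Hence the minimum of the lines is at most $(1+\eps)\phi$ on $X$.

Raise every nonzero coefficient to an integer power of $1+\eps$, by a factor of at most $(1+\eps)^2$. Assumption 2 allows this. Delete repeated lines, and any line whose two coefficients are both at least those of another line. The remaining lines $b_l+c_lz$, $0\leq l\leq L$, can be ordered so that
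\begin{align}\label{geo}
0=b_0<b_1<\cdots<b_L,\qquad b_{l+1}\geq(1+\eps)b_l,\qquad c_l\geq(1+\eps)c_{l+1}.
\end{align}
Their minimum $\hat\phi$ is concave and nondecreasing, and $\phi\leq\hat\phi\leq(1+\eps)^3\phi$ on $X$. The number of lines is polynomial in the input length and $1/\eps$.

\subsection{Feasibility as a Packing Condition}
For a tuple $\ell\in\{0,\ldots,L\}^m$, which selects one line per slot, define
\begin{align}
b(\ell)=\sum_{i=1}^mb_{\ell_i},\qquad v_j(d,\ell)=\Big(p_j-a_j\sum_{i=\rho_j}^dc_{\ell_i}\Big)^+.
\end{align}
Given deadlines for a set $J'\subset J$, let $A_i=\{j\in J':\rho_j\leq i\leq d_j\}$. Then
\begin{align}\label{maxS}
\sum_{j\in J'}v_j(d_j,\ell)=\max_{S\subset J'}\Big[p(S)-\sum_{i=1}^mc_{\ell_i}a(S\cap A_i)\Big].
\end{align}
If the deadlines are $1$-feasible, then $p(S)\leq\sum_i\hat\phi(a(S\cap A_i))$ for all $S\subset J'$. By \eqref{maxS}, the condition
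\begin{align}\label{pack}
\sum_{j\in J'}v_j(d_j,\ell)\leq\sigma\,b(\ell)\quad\text{for all }\ell
\end{align}
then holds with $\sigma=1$.

Conversely, suppose that \eqref{pack} holds for some $\sigma\geq1$. For a given $S$, let $\ell_i$ be a line attaining $\hat\phi(a(S\cap A_i))$. Then \eqref{maxS} gives
\begin{align}
p(S)\leq\sigma\sum_{i=1}^m\hat\phi(a(S\cap A_i)).
\end{align}
Each summand is a nondecreasing submodular function of $S$ which vanishes on the empty set. For such functions $f_i$, the polymatroid $\{x\geq0:x(S)\leq\sum_if_i(S)\text{ for all }S\}$ is the Minkowski sum of the polymatroids of the $f_i$ \cite[Ch.~44]{Schrijver}. Therefore $p/\sigma=\sum_i\hat x^i$ on $J'$, where $\hat x^i\geq0$ is supported on $A_i$ and $\hat x^i(S)\leq\hat\phi(a(S))$ for all $S$.

The last condition is equivalent to $\sum_j(\hat x^i_j-a_jc_l)^+\leq b_l$ for all $l$, so the $\hat x^i$ can be found by a linear program of polynomial size. Since $\hat x^i\in(1+\eps)^3\cR$, the deadlines are $\sigma(1+\eps)^3$-feasible.

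\subsection{The Banded Structure}
Choose an integer $D$ with $(1+\eps)^D\geq2m/\eps$. The class $k(j)$ of user $j$ is the number of lines with $c_l\geq p_j/a_j$. The class of a tuple $\ell$ is $\lambda=\max_i\ell_i$. Call the tuple \emph{narrow} if $\min_i\ell_i\geq\lambda-D$. Three facts are needed.

First, if $k(j)>\lambda$, then $c_{\ell_i}\geq p_j/a_j$ for all $i$. Hence $v_j(d,\ell)=0$ for every $d\geq\rho_j$.

Second, let $S=\{j\in J:k(j)\leq\lambda-2D\}$, and suppose that it is nonempty. For $j\in S$, \eqref{geo} gives $p_j/a_j>c_{\lambda-2D}\geq2mc_{\lambda-D}$. Since the instance has $1$-feasible deadlines,
\begin{align}
p(S)\leq m\big(b_{\lambda-D}+c_{\lambda-D}a(S)\big)\leq mb_{\lambda-D}+\frac{p(S)}2.
\end{align}
It follows that
\begin{align}\label{negl}
p(S)\leq2mb_{\lambda-D}\leq\eps b_\lambda\leq\eps b(\ell).
\end{align}

Third, if $\ell$ is not narrow, let $\ell_i'=\max\{\ell_i,\lambda-D\}$. The tuple $\ell'$ is narrow, and
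\begin{align}\label{narrow}
v_j(d,\ell)\leq v_j(d,\ell'),\qquad b(\ell')\leq b(\ell)+mb_{\lambda-D}\leq(1+\eps)b(\ell).
\end{align}

Now define an assignment instance. The options of user $j$ are the deadlines $d$ with $v_j(d,\mathbf{0})=0$, where $\mathbf{0}$ is the zero tuple. The constraints are the nonzero narrow tuples, and there are at most $(D+1)^m$ of each class. Option $d$ of user $j$ puts the load $v_j(d,\ell)/b(\ell)$ on $\ell$ if $k(j)>\lambda-2D$, and no load otherwise. By the first fact, the instance is $2D$-banded. By \eqref{pack} with $\sigma=1$, any $1$-feasible deadlines form a valid choice.

Apply Lemma \ref{lem:assign}, and put $J'=J\setminus Z$. Since $v_j\leq p_j$, the users whose loads were omitted contribute at most $\eps b(\ell)$, by \eqref{negl}. Thus $\sum_{j\in J'}v_j(d_j,\ell)\leq(1+3\eps)b(\ell)$ for every narrow tuple, including $\mathbf{0}$. By \eqref{narrow}, condition \eqref{pack} holds with $\sigma=(1+3\eps)(1+\eps)$. Finally, $\sigma(1+\eps)^3\leq1+20\eps$, so the solution is good.

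\section{Proof for Lemma \ref{lem:two}}
Fix an order of the users. Start with two heights $H_1=H_2=0$, and assign numbers $y_j$ in that order:
\begin{itemize}
\item For a weak user, put $y_j=H_1+p_j$ and raise $H_1$ to $y_j$.
\item For a strong user, put $y_j=(H_1+H_2+\omega)/2$ and raise both heights to $y_j$.
\end{itemize}
The strong users cut the order into $n$ groups of weak users, with sizes $g_1,\ldots,g_n$, and every partition arises from some order. Just before the $i$-th strong user, $H_1-H_2=g_i\leq\omega$. Hence the heights never decrease, and $H_1\geq H_2$ throughout. Each user raises $H_1+H_2$ by exactly $p_j$.

If user $j$ raises the heights by $e_1$ and $e_2$, then $p_jy_j$ equals the increase of $(H_1^2+H_2^2)/2$ plus $(e_1^2+e_2^2)/2$. The last term is $p_j^2/2$ for a weak user, and $(\omega^2+g_i^2)/4$ for the $i$-th strong user. At the end, $H_1+H_2=p(\mathcal{W}\cup\mathcal{S})$ and $H_1-H_2=g_n$. Summing gives
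\begin{align}\label{py}
\sum_jp_jy_j=\Gamma+\frac14\sum_{i=1}^ng_i^2.
\end{align}

For achievability, regard $\cR_0$ as two links of unit rate, the second of which is open only to strong users. Give link $k$ to user $j$ during the time interval over which that user raises $H_k$. User $j$ then finishes by time $y_j$. Since $w_j=p_j$, the cost \eqref{py} is achievable for every order.

For the converse, let a schedule $x$ achieve $T$. Order the users by nonincreasing $T_j$, and compute $y$ for this order. At any time $t$, the set $A_t=\{j:T_j>t\}$ is a prefix of the order. Let $H_1$ and $H_2$ be the heights after this prefix. Its weak users have $y_j\leq H_1$ and its strong users have $y_j\leq H_2$. Therefore, at time $t$,
\begin{align}
\sum_{j\in A_t}y_jx_j\leq(H_1-H_2)\,x(\mathcal{W})+H_2\,x(\mathcal{W}\cup\mathcal{S})\leq H_1+H_2=w(A_t).
\end{align}
Integration over $t$ gives $\sum_jp_jy_j\leq\Lambda(T)$, and \eqref{py} completes the proof. This last step is weak duality with one fixed price per user; fixed prices for general rate polytopes are discussed in \cite{Prices}.

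\section{Proof for Lemma \ref{lem:layers}}
For $y\geq0$, let $h(y)=\max_{x\in\cR}\sum_jy_jx_j$. The greedy power allocation of \cite{Tse97} gives
\begin{align}\label{h}
h(y)=\int_0^1\max_j\frac{y_ja_j}{1+a_jz}\,dz=\int_0^\infty\max_jy_j\eta_j(u)\,du,\qquad\eta_j(u)=\frac{a_j}{a_j+e^u}.
\end{align}
Indeed, the bound in \eqref{down} is the integral of $a_j/(1+a_jz)$ over $[z_{j-1},z_j]$. The pointwise maximum can be attained because the maximizer moves from stronger to weaker users as $z$ grows. The second expression follows from $z=e^{-u}$.

Each $\eta_j$ is decreasing, with integral $C_j=\log(1+a_j)$. Direct substitution shows that
\begin{align}\label{eta}
\eta_j(0)\leq C_j,\qquad\eta_j(\max\{C_j,\eps\})\geq\frac{\eta_j(0)}2,\qquad\eta_j(u)\leq\eta_j(0)e^{C_j-u}.
\end{align}

\subsection{Cutting the Power into Layers}
For $l\geq1$, define
\begin{align}
I_l=\big[(1+\eps)^{l-1}-1,\ (1+\eps)^l-1\big),\qquad g_{jl}=\int_{I_l}\eta_j(u)\,du,
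\end{align}
and let $h_1(y)=\sum_l\max_jy_jg_{jl}$. Clearly $h_1\leq h$.

The layer $I_1$ has length $\eps$, so it contributes at most $\eps\max_jy_jC_j\leq\eps h(y)$ to \eqref{h}. On $I_{l+1}$, we have $\eta_j\leq g_{jl}/|I_l|$, and $|I_{l+1}|=(1+\eps)|I_l|$. Summing over the layers gives
\begin{align}\label{h1}
(1-\eps)h\leq(1+\eps)h_1.
\end{align}

\subsection{Restricting Each User to Nearby Layers}
From an approximation of $C_j$, choose an integer $k=k(j)\geq1$ with
\begin{align}
(1+\eps)^k\leq1+\max\{C_j,\eps\}\leq(1+\eps)^{k+2}.
\end{align}
The second inequality in \eqref{eta} gives $g_{jk}\geq|I_k|\eta_j(0)/2$. On any layer, $\eta_j\leq\eta_j(0)$. On $I_{k+i}$ with $i\geq3$, we also have
\begin{align}
C_j-u\leq(1+\eps)^{k+2}-(1+\eps)^{k+i-1}\leq1-(1+\eps)^{i-3}.
\end{align}
With the third inequality in \eqref{eta}, it follows that whenever $k+i\geq1$,
\begin{align}
g_{j,k+i}\leq\kappa_i\,g_{jk},\qquad\kappa_i=2(1+\eps)^i\min\big\{1,e^{1-(1+\eps)^{i-3}}\big\}.
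\end{align}
The numbers $\kappa_i$ depend only on $\eps$ and are summable over all integers $i$. Choose $D\geq1$ with $\sum_{|i|>D}\kappa_i\leq\eps$.

Let $h_2$ be defined like $h_1$, but with the maximum in layer $l$ restricted to the users with $|l-k(j)|\leq D$. An empty maximum is zero. Then $h_2\leq h_1$, and
\begin{align}\label{h2}
h_1(y)\leq h_2(y)+\sum_{k\geq1}\sum_{|i|>D}\kappa_i\max_{j:\,k(j)=k}y_jg_{jk}\leq(1+\eps)h_2(y).
\end{align}

For $|l-k(j)|\leq D$, compute a rational $\hat g_{jl}\in[g_{jl}/(1+\eps),g_{jl}]$. This takes time $F(\eps)\cdot\mathrm{poly}$, because $\eta_j$ has the antiderivative $-\log(1+a_je^{-u})$ and these layers end before $(1+C_j)(1+\eps)^{D+1}$. Put $\hat g_{jl}=0$ otherwise.

The maximum of $\sum_jy_jx_j$ over $\cQ$ is $\sum_l\max_jy_j\hat g_{jl}$, which lies between $h_2(y)/(1+\eps)$ and $h_2(y)$. By \eqref{h1} and \eqref{h2}, it lies between $h(y)/\sigma$ and $h(y)$. Both $\cQ$ and $\cR$ are compact, convex and downward closed, so these inequalities for all $y\geq0$ give $\cQ\subset\cR\subset\sigma\cQ$.

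\section{Proof for Theorem \ref{thm:mallhard}}
An instance of Numerical 3-Dimensional Matching consists of three multisets $A_1,A_2,A_3$, each of $n$ positive integers smaller than $B$, with total sum $nB$. It asks whether they can be split into $n$ triples of sum $B$, each containing one element of every $A_i$. This problem is NP-complete with $B$ in unary \cite{GJ}.

\subsection{The Construction}
For each $i\in\{1,2,3\}$ and each value $s$ in $A_i$, define three integers $U_i(s)$, $V_i(s)$ and $W_i(s)$, called widths. Their digits in base $N=2000B^2$, and those of $P$, are as follows:
\begin{center}
\begin{tabular}{c|ccccccc}
Position&$0$&$1$&$4i-2$&$4i-1$&$4i$&$4i+1$&$14$\\\hline
$U_i(s)$&$1$&$0$&$1$&$0$&$s$&$s^2$&$1$\\
$V_i(s)$&$1+4^i$&$0$&$1$&$0$&$s$&$s^2$&$1$\\
$W_i(s)$&$0$&$s$&$0$&$1$&$2(B-s)$&$2(B^2-s^2)$&$1$\\\hline
$P$&$90$&$B$&$2$&$1$&$2B$&$2B^2$&$9$
\end{tabular}
\end{center}
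All other digits of a width are zero, and $P$ has the displayed digits for all three values of $i$. Since $U_i(s)$ is odd and $V_i(s)=U_i(s)+4^i$, these two widths are coprime.

We claim that a multiset of widths has sum $P$ if and only if it has the form
\begin{align}\label{config}
\{U_i(s_i),V_i(s_i),W_i(s_i):i=1,2,3\}\quad\text{with }s_1+s_2+s_3=B.
\end{align}
Adding digits shows that \eqref{config} has sum $P$. Conversely, each width lies in $[N^{14},\frac{31}{30}N^{14})$, and $9N^{14}\leq P<10N^{14}$. A multiset with sum $P$ thus has nine members. Every digit of a width is at most $65B^2$, so their addition has no carries.

By positions $4i-2$ and $4i-1$, the multiset contains two widths of the kinds $U_i$ or $V_i$, with values $s$ and $s'$, and one width $W_i(s'')$. Positions $4i$ and $4i+1$ give $s+s'=2s''$ and $s^2+s'^2=2s''^2$, so $s=s'=s''$. If $\nu_i\in\{0,1,2\}$ is the number of widths of the kind $V_i$, position $0$ gives $4\nu_1+16\nu_2+64\nu_3=84$, so $\nu_1=\nu_2=\nu_3=1$. Position $1$ gives $s_1+s_2+s_3=B$, which proves the claim.

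For each of the $3n$ elements, and each of its three widths $\delta$, create $\delta$ tasks of unit size with limit $\delta$. At full rate, these tasks run one after another in exactly one unit of time. Adding digits shows that the number of tasks is $K=nP$. Moreover, $\sum_j1/\delta_j=9n$. The number of tasks and all parameters are polynomial in $n$ and $B$.

\subsection{A Lower Bound and Its Equality Case}
We use the standard mean busy time bound \cite{Goemans}. Consider a schedule achieving $T$, and remove any service beyond the first unit of each task. Let $M_j=\int_0^\infty t\,x_j(t)\,dt$. Since $x_j\leq\delta_j$ and $\sum_jx_j\leq P$,
\begin{align}
M_j\leq T_j-\frac1{2\delta_j},\qquad\sum_jM_j\geq\int_0^nPt\,dt=\frac{n^2P}2.
\end{align}
The first bound is tight only if task $j$ runs at rate $\delta_j$ almost everywhere on $[T_j-1/\delta_j,T_j]$. The second is tight only if the total rate is $P$ almost everywhere on $[0,n]$. Hence
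\begin{align}\label{target}
\OPT\geq\frac{n^2P+9n}2.
\end{align}
Since the optimum is attained, equality holds if and only if there is a \emph{perfect} schedule. In such a schedule, each task runs without interruption at its limit, and all processors are busy throughout $[0,n]$.

\subsection{Perfect Schedules and Matchings}
Given a matching, assign one unit interval to each triple. In that interval, run the nine associated sequences of tasks side by side. By \eqref{config}, the schedule is perfect.

Conversely, consider a perfect schedule. At all but finitely many times $t\in(0,n)$, the limits of the running tasks sum to $P$. They therefore have the form \eqref{config}, with piecewise constant values $s_i(t)$.

Fix $i$, and take a maximal interval on which $s_i(t)$ equals some value $s$, ignoring the finitely many exceptional times. Exactly one task of width $U_i(s)$ runs at each time in this interval, and none runs immediately before or after it. The interval is therefore a union of complete executions of such tasks. The same holds for the width $V_i(s)$. Its length is an integer multiple of both $1/U_i(s)$ and $1/V_i(s)$, and by coprimality it is an integer.

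It follows that $(s_1(t),s_2(t),s_3(t))$ is constant on each of the $n$ unit intervals, and has sum $B$. The total running time of the tasks of width $U_i(s)$ equals the multiplicity of $s$ in $A_i$. Hence $s$ occurs in position $i$ of exactly that many triples, and the triples form a matching. Thus equality holds in \eqref{target} precisely for the yes-instances, which proves the theorem.

\end{document}
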